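\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\s{\sigma}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\ot{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Flattenings and secant varieties of Segre varieties]
{On the flattenings needed to define secant varieties of Segre varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equations and syzygies of degree $d$ of any secant variety
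of a Segre product with $n$ factors come from $O_d(n)$ flattenings, each with
at most $\binom d2+1$ factors. We strengthen the Garcia--Stillman--Sturmfels
conjecture, now a theorem: the $3\times 3$ minors of $11n$ flattenings
generate the ideal of the variety of secant lines, and for $n\ge5$ at least
$n-1$ are needed. We show that the analogue of the conjecture for the $r$-th
secant variety fails: to define it as a scheme one needs flattenings whose
number of factors is exponential in $r$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. For a variety $X\subset\PP V$, write $\s_r(X)$ for the
closure of the union of the spans of $r$ points of $X$, and
$\hat\s_r(X)\subset V$ for its cone. Throughout,
$$V=A_1\ot\cdots\ot A_n,\qquad X=Seg(\PP A_1\times\cdots\times\PP A_n),
\qquad \dim A_i\ge 2 .$$
A partition $P$ of $[n]=\{1,\dots,n\}$ into $k$ blocks presents $V$ as the
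tensor product of the $k$ spaces $A_B=\bigotimes_{i\in B}A_i$, $B\in P$, and so
defines a larger Segre variety $X_P\supset X$. We call $P$ a {\it flattening
with $k$ factors}. The equations of $\s_r(X_P)$ vanish on $\s_r(X)$. When $k=2$
they are generated by the minors of size $r+1$ of a matrix.

\medskip

Garcia, Stillman and Sturmfels \cite{GSS} conjectured that the $3\times3$ minors
of the $2^{n-1}-1$ flattenings with two factors generate $I(\s_2(X))$. Landsberg
and Manivel \cite[\S5]{LM} proved that these minors cut out $\s_2(X)$ as a set,
that they span $I_3(\s_2(X))$, and that they generate the ideal when $n=3$.
Raicu \cite{Raicu} proved the full conjecture. Qi \cite{Qi} showed that
flattenings with three factors cut out $\s_3(X)$ as a set. For general $r$ there
are two finiteness theorems. Draisma and Kuttler \cite{DK} reduce the set
$\s_r(X)$ to a number of factors depending only on $r$. Snowden \cite{Snowden}
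reduces the equations and syzygies of a fixed degree to a bounded number of
factors. Neither gives an explicit bound.

\medskip

In this paper we ask how many factors, and how many flattenings, are needed.
In \S2 we express the problem in terms of the symmetric group. In \S3 we prove
that, for every $r$, the equations and syzygies of degree $d$ of $\s_r(X)$ come
from flattenings with at most $\binom d2+1$ factors (Theorem \ref{factors}). In
\S4 we show that $O_d(n)$ such flattenings suffice, and that this order in $n$ is
optimal (Theorem \ref{linear}). For $r=2$ we sharpen the theorems of
\cite{LM,Raicu}: the minors of $11n$ flattenings generate $I(\s_2(X))$, whereas
for $n\ge5$ those of $n-2$ flattenings never define it even as a scheme
(Theorem \ref{gss}).

The cases $r=2,3$ suggest that the whole ideal of $\s_r(X)$ might come from
flattenings with $r$ factors, or at least with polynomially many. We disprove
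this in \S5. Four factors do not suffice for $\s_4(X)$ as a set, and more than
$2^{\lfloor r/3\rfloor-1}$ are needed for $\s_r(X)$ as a scheme
(Theorem \ref{lower}). The same construction shows that $\binom d2+1$ cannot be
replaced by $o(d/\log d)$. We do not determine the exact order in $d$.

\section{Schur duality and syzygies of flattenings}

For a variety $Y\subset\PP V$, the space of $p$-th syzygies of degree $d$ of its
ideal is $K_{p,d}(Y)=\Tor_p(I(Y),\CC)_d$. It is a quotient of the space of Koszul
cycles
$$Z_{p,d}(Y)=\ker\big(\Lambda^pV^*\ot I_{d-p}(Y)\to
\Lambda^{p-1}V^*\ot I_{d-p+1}(Y)\big).$$
Note that $Z_{0,d}(Y)=I_d(Y)$. When $r,p,d$ are fixed we write
$$Z=Z_{p,d}(\s_r(X)),\qquad Z_P=Z_{p,d}(\s_r(X_P))\subset Z .$$
These spaces vanish unless $r+p<d$, so each $d$ gives finitely many cases.

\begin{definition}
A set of flattenings {\it spans in degree $d$} if $Z=\sum_PZ_P$, the sum being
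over this set, for all $r\ge1$ and $p\ge0$.
\end{definition}

In that case the spaces $I_d(\s_r(X_P))$ span $I_d(\s_r(X))$, and the images of
the $K_{p,d}(\s_r(X_P))$ span $K_{p,d}(\s_r(X))$.

\smallskip
Let $G=\mathfrak S_d$, $W_i=(A_i^*)^{\ot d}$ and
$W=W_1\ot\cdots\ot W_n=(V^*)^{\ot d}$. For $g\in G$ and $B\subset[n]$, let $g_B$
act as $g$ on the $W_i$ with $i\in B$ and trivially on the others. Unless
otherwise stated, $G$ acts on $W$ by $g_{[n]}$. All $G$-modules are given
invariant Hermitian products. For a set partition $\pi$ of $[d]$, let $G_\pi$ be
the subgroup preserving each block, and put
$$e_\pi^B=\frac1{|G_\pi|}\sum_{g\in G_\pi}g_B,\qquad
e_\pi^P=\prod_{B\in P}e_\pi^B,\qquad e_\pi=\prod_{i=1}^ne_\pi^{\{i\}} .$$
These are orthogonal projections. The following extends the description of
$I_d(\s_r(X))$ in \cite[\S\S3--4]{LM}.

\begin{proposition}\label{describe}
There are a $G$-module $E$ of dimension at most $d!$ and a finite $G$-stable set
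$\cC$ of pairs $(\pi,v)$ with $v\in E^{G_\pi}$, depending only on $r,p,d$, such
that, compatibly for all $P$,
\begin{equation}\label{ZP}
Z_P=\{\phi\in\Hom_G(E,W)\mid e_\pi^P\phi(v)=0\ \text{ for all }(\pi,v)\in\cC\}.
\end{equation}
For $p=0$, the module $E$ is trivial and $\pi$ runs over the partitions with at
most $r$ blocks.
\end{proposition}

\begin{proof}
A Koszul cycle in $\Lambda^pV^*\ot S^{d-p}V^*$ is a tensor $F\in W$ that is skew
in the first $p$ arguments, symmetric in the others, and, if $p>0$, killed by
symmetrizing the last $d-p+1$. These conditions say that $F$ is killed by a left
ideal $\mathfrak l\subset\CC[G]$. Put $E=\CC[G]/\mathfrak l$ and let $v_0$ be the
class of $1$. Then $\phi\mapsto\phi(v_0)$ identifies $\Hom_G(E,W)$ with the space
of such cycles.

By polarization, $F$ lies in $\Lambda^pV^*\ot I_{d-p}(\s_r(X_P))$ if and only if
$F(x_1,\dots,x_d)=0$ whenever the $x_j$ lie in the cone over $X_P$ and
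$x_{p+1},\dots,x_d$ take at most $r$ values. Let $\pi$ be a partition in which
$1,\dots,p$ are singletons and there are at most $r$ other blocks. The tensors
$x_1\ot\cdots\ot x_d$ with $x_j$ constant on the blocks of $\pi$ span
$\bigotimes_{B\in P}(A_B^{\ot d})^{G_\pi}$. So the condition is $e^P_\pi F=0$ for
all such $\pi$. Take for $\cC$ the set of all pairs $(g\pi,gv_0)$, $g\in G$.
\end{proof}

The right hand side of \eqref{ZP} makes sense for arbitrary $G$-modules $W_i$,
and it commutes with direct sums in each $W_i$. This gives a form of inheritance.

\begin{corollary}\label{inherit}
Suppose that $Z=\sum_PZ_P$ for some set of flattenings when each $W_i$ is replaced
by the sum of one copy of every irreducible $G$-module. Then the same set gives
$Z=\sum_PZ_P$ for all $A_1,\dots,A_n$.
\end{corollary}

\section{Subspace arrangements and the number of factors}

Derksen and Sidman \cite{DS} proved that the ideal of a union of $M$ linear
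spaces is $M$-regular. We will meet one linear space for each partition $\pi$,
so exponentially many, but all of them are intersections of only $\binom d2$
spaces. The next lemma takes advantage of this. Its proof adapts the arguments of
\cite{DS,DS2}.

\begin{lemma}\label{arr}
Let $S$ be a polynomial ring and $L_1,\dots,L_M\subset S_1$ spaces of linear
forms. For $\Sigma\subset[M]$, let $I_\Sigma$ be the ideal generated by the $L_j$,
$j\in\Sigma$. Let $E$ be a finite dimensional vector space and $\mathcal D$ a set
of pairs $(\Sigma,v)$ with $v\in E$. Then the graded $S$-module
$$J=\{\phi\in\Hom(E,S)\mid \phi(v)\in I_\Sigma\ \text{ for all }(\Sigma,v)\in\mathcal D\}$$
is generated in degrees at most $M$.
\end{lemma}

\begin{proof}
If $M=0$ the conditions are of the form $\phi(v)=0$, and $J$ is generated in degree
zero. In general, let $J^j$ be defined by the pairs with $j\notin\Sigma$. It is a
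module of the same kind for $M-1$ spaces, and
$$L_jJ^j\subset J\subset J^j .$$
If $S_1\neq0$, call $x\in S_1$ {\it general} if the only ideals $I_\Sigma$
containing it are those containing $S_1$. For such an $x$ put $\bar S=S/(x)$, and
let $\bar J$ be the $\bar S$-module defined by $\mathcal D$ and the images of the
$L_j$. We claim that for $k\ge M$:
\begin{enumerate}
\item[(a)] if $M\ge1$ and $\sum L_j=S_1$, then $J_k=\sum_jL_jJ^j_{k-1}$;
\item[(b)] if $x$ is general, then $J_k\to\bar J_k$ is surjective.
\end{enumerate}
We use induction on $M+\dim S_1$. There is nothing to prove if $S_1=0$. If
$\sum L_j\ne S_1$, choose a hyperplane of $S_1$ containing $\sum L_j$ and not $x$.
The subring it generates maps isomorphically to $\bar S$, and this lifts $\bar J$
into $J$, proving (b).

Suppose $\sum L_j=S_1\ne0$. By (a) for $\bar S$ and (b) for the $J^j$, the subspace
$\sum_jL_jJ^j_{k-1}$ of $J_k$ maps onto $\bar J_k$. This proves (b), and reduces (a)
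to elements of $J_k$ of the form $x\psi$. If $k\ge2$ then $\psi\in J$, because each
$I_\Sigma$ either is a prime not containing $x$ or contains all forms of positive
degree. Writing $x=\sum x_j$ with $x_j\in L_j$ gives $x\psi\in\sum L_jJ^j$. If $k=1$
then $M=1$, and $J_1\subset J^1_1=L_1J^1_0$ by the case $M=0$. The claim is proved.

We now prove the lemma by induction on $M$. The module $J$ is extended from the
subring generated by $\sum L_j$, so we may assume $\sum L_j=S_1$. For $k>M$, (a) and
the induction hypothesis give
$$J_k=\sum_jL_jJ^j_{k-1}=S_1\sum_jL_jJ^j_{k-2}\subset S_1J_{k-1}.\qedhere$$
\end{proof}

\begin{theorem}\label{factors}
For every Segre product, the flattenings with at most $\binom d2+1$ factors span in
degree $d$.
\end{theorem}

\begin{proof}
Let $S=\mathrm{Sym}(W_1\oplus\cdots\oplus W_{n-1})$. For each of the $\binom d2$
transpositions $\tau\in G$ put $L_\tau=\bigoplus_{i<n}(1-\tau)W_i$. Let $I_\pi$ be
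the ideal generated by the $L_\tau$ with $\tau\in G_\pi$, and let
$$J=\{\phi\in\Hom(E,S)\mid\phi(v)\in I_\pi\ \text{ for all }(\pi,v)\in\cC\}.$$
This module is $G$-stable and $\mathbb N^{n-1}$-graded. For $B\subset[n-1]$, let
$J_B\subset\Hom(E,\bigotimes_{i\in B}W_i)$ be its component of degree one in each
$W_i$, $i\in B$, and zero in the others. Since $G_\pi$ is generated by its
transpositions, $\sum_{\tau\in G_\pi}(1-\tau)W_i$ is the kernel of $e_\pi^{\{i\}}$.
Therefore
\begin{equation}\label{JB}
J_B=\Big\{\phi\ \Big|\ \Big(\prod_{i\in B}e_\pi^{\{i\}}\Big)\phi(v)=0\
\text{ for all }(\pi,v)\in\cC\Big\}.
\end{equation}

Let $\phi\in Z$ and $(\pi,v)\in\cC$. The tensor
$(\prod_{i<n}e_\pi^{\{i\}})\phi(v)$ is invariant under $G_\pi$ acting diagonally,
and under $G_\pi$ acting on any one of the first $n-1$ factors. So it is also
invariant in the last factor, and it equals $e_\pi\phi(v)=0$. Hence
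$\phi\in J_{[n-1]}\ot W_n$. By Lemma \ref{arr},
$$\phi=\sum_{|B|\le\binom d2}\phi_B,\qquad
\phi_B\in J_B\ot\bigotimes_{i\in[n]\setminus B}W_i .$$
Averaging over $G$, we may take each $\phi_B$ to be $G$-equivariant. By \eqref{ZP}
and \eqref{JB}, $\phi_B$ then lies in $Z_P$, where the blocks of $P$ are the
singletons of $B$ and the set $[n]\setminus B$.
\end{proof}

The ideal of $X$ has a quadratic Gr\"obner basis, so $K_{p,d}(X)=0$ for $d>2p+2$ by
the Taylor resolution. The case $r=1$ thus makes the finite generation theorem of
\cite{Snowden} explicit.

\begin{corollary}
The $p$-th syzygies of the ideal of a Segre variety are spanned by those of its
flattenings with at most $(p+1)(2p+1)+1$ factors.
\end{corollary}

\section{Random flattenings and the GSS conjecture}

A {\it random flattening with $k$ factors} is obtained by placing each $i\in[n]$
independently and uniformly in one of $k$ blocks; empty blocks are allowed. Let
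$\Theta_P$ be the orthogonal projection of $Z$ onto $Z_P$. The next lemma is in the
spirit of Alon and Roichman's theorem on random Cayley graphs \cite{AR}.

\begin{lemma}\label{sample}
Suppose that $\EE\|\Theta_P\phi\|^2\ge c\|\phi\|^2$ for all $\phi\in Z$. If
$P_1,\dots,P_m$ are independent random flattenings, then $\sum Z_{P_j}\neq Z$ with
probability at most $(1-c)^m\dim Z$.
\end{lemma}

\begin{proof}
Let $N_j$ be the orthogonal complement of $Z_{P_1}+\cdots+Z_{P_j}$ in $Z$, and let
$(\phi_l)$ be an orthonormal basis of it. Then $\dim N_j-\dim N_{j+1}$ is the rank of
$\Theta_{P_{j+1}}$ on $N_j$. This map has norm at most one, so its rank is at least
$\sum_l\|\Theta_{P_{j+1}}\phi_l\|^2$. Hence
$\EE\dim N_{j+1}\le(1-c)\,\EE\dim N_j$, and Markov's inequality applies.
\end{proof}

From now on $(a,b)$ is a basis of $\CC^2$. In a tensor product of copies of $\CC^2$,
$b_I$ denotes the basis tensor with $b$ in the positions of $I$ and $a$ elsewhere.

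\begin{theorem}\label{gss}
Let $X$ be a Segre product with $n$ factors.
\begin{itemize}
\item There are at most $11n$ flattenings with two factors, depending only on $n$,
whose $3\times3$ minors generate $I(\s_2(X))$.
\item If $n\ge5$, the $3\times3$ minors of fewer than $n-1$ such flattenings do not
define $\s_2(X)$ as a scheme.
\end{itemize}
\end{theorem}

\begin{proof}
By \cite{Raicu}, $I(\s_2(X))$ is generated by cubics. So we must span $Z$ for
$(r,p,d)=(2,0,3)$, and by Corollary \ref{inherit} we may take
$W_i=[3]\oplus[21]\oplus[111]$. Then $\dim Z\le4^n$.

For $P=\{B,B^c\}$, the minors span $\Lambda^3A_B^*\ot\Lambda^3A_{B^c}^*$, so
$\Theta_P=\frac16\sum_g\sgn(g)g_B$. We average over $B$, as Harrow and Montanaro
\cite{HM} do for quadrics:
$$\EE\,\Theta_P=\frac16\sum_{g\in\mathfrak S_3}\sgn(g)\bigotimes_{i=1}^n\frac{1+g}2 .$$
For a transposition $g$, the tensor product is one of the projections $e_\pi$, and
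it kills $Z$. For a $3$-cycle $g$, the operator $(1+g)/2$ equals $-g^{-1}/2$ on $[21]$
and $g^{-1}$ on $[3]$ and $[111]$. Elements of $Z$ are $G$-invariant. So on the
summands of $Z$ with exactly $j$ factors $[21]$, the operator $\EE\,\Theta_P$ is the
scalar
$$\tfrac16\big(1+2(-\tfrac12)^j\big).$$
There are no invariants with $j=1$, so this is at least $1/8$. As $4(7/8)^{11}<1$,
Lemma \ref{sample} gives the first assertion.

For the second, we restrict to a linear subspace and assume $A_i=\CC^2$. Let $x_I$ be
the coordinate dual to $b_I$. In the chart $x_\emptyset=1$, every $3\times3$ minor of a
flattening $\{B,B^c\}$ vanishes to order at least two at the origin. The nonzero
quadratic parts of these minors are, up to sign, the binomials
$$x_{I\cup J}\,x_{I'\cup J'}-x_{I'\cup J}\,x_{I\cup J'},$$
where $I\ne I'$ are nonempty subsets of $B$ and $J\ne J'$ are nonempty subsets of $B^c$.

Given at most $n-2$ flattenings, linear algebra over $\mathbb F_2$ yields a nonempty
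set $L\subset[n]$ of even size that meets each of their blocks in an even number of
elements. Define a linear form $\chi$ on quadrics by
$\chi(x_Ix_{I^c})=(-1)^{|I\cap L|}$, and $\chi=0$ on all other monomials. If $\chi$ is
nonzero on one monomial of a binomial as above, then $I'=B\setminus I$ and
$J'=B^c\setminus J$, and its values on the two monomials differ by the factor
$(-1)^{|B\cap L|}$. So $\chi$ kills the quadratic part of every element of the local
ideal generated by the minors of the given flattenings. Since $n\ge5$, there is a set
$B$ with $2\le|B|\le n-2$ and $|B\cap L|$ odd. Some minor of $\{B,B^c\}$ is then not in
this local ideal.
\end{proof}

The linear bound extends to all secant varieties and all syzygies.

\begin{theorem}\label{linear}
For each $d$ there is a constant $C_d$ such that, for every $n$, some set of at most
$C_dn$ flattenings, each with at most $\binom d2+1$ factors, spans in degree $d$ for all
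$A_1,\dots,A_n$.

Conversely, if $\dim A_i\ge d>r$ for all $i$, then at least $(n-1)/(k-1)$ flattenings with
at most $k$ factors are needed to span $I_d(\s_r(X))$.
\end{theorem}

We no longer have a formula for $\Theta_P$. Two estimates replace it.

\begin{lemma}\label{collide}
Let $P$ be a random flattening with $k$ factors. If $w\in W$ and $e_\pi w=0$, then
$\EE\|e_\pi^Pw\|^2\le\|w\|^2/k$.
\end{lemma}

\begin{proof}
The projections $e_\pi^{\{i\}}$ commute with each other and with every $e_\pi^P$.
Decomposing $w$ into joint eigenvectors, we may assume that $e_\pi^{\{i\}}w=0$ for some
$i$. Fix the blocks $B_1,\dots,B_k$ formed by the other indices, and let $P_j$ be
obtained by adding $i$ to $B_j$. We have
$e_\pi^{B_l}e_\pi^{B_l\cup\{i\}}=e_\pi^{B_l}e_\pi^{\{i\}}$, so for $j\ne l$,
$$e_\pi^{P_j}e_\pi^{P_l}w=e_\pi^{P_j}e_\pi^{B_l}e_\pi^{B_l\cup\{i\}}e_\pi^{P_l}w
=e_\pi^{P_j}e_\pi^{P_l}e_\pi^{\{i\}}w=0 .$$
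The vectors $e_\pi^{P_j}w$ are thus pairwise orthogonal, and Bessel's inequality gives
$\sum_j\|e_\pi^{P_j}w\|^2\le\|w\|^2$.
\end{proof}

For $v\in E$, let $q_v$ be the orthogonal projection of $E^*$ whose kernel is the
annihilator of $v$. On $\Hom(E,W)=W\ot E^*$ consider the positive semidefinite operator
$$\Delta_P=\sum_{(\pi,v)\in\cC}e_\pi^P\ot q_v .$$
It commutes with $G$, and by \eqref{ZP} its kernel on $\Hom_G(E,W)$ is $Z_P$.

\begin{lemma}\label{gap}
There is a constant $\gamma>0$, depending only on $r,p,d$, such that every nonzero
eigenvalue of every $\Delta_P$ is at least $\gamma$.
\end{lemma}

\begin{proof}
For a finite dimensional Hilbert space $H$, let $\cF(H)$ be the Hilbert direct sum of the
$H^{\ot k}$, $k\ge0$. Hartz \cite{Hartz} proved that for any subspaces
$H_1,\dots,H_s\subset H$, the algebraic sum $\cF(H_1)+\cdots+\cF(H_s)$ is closed in
$\cF(H)$. It follows that the sum of the orthogonal projections onto the $\cF(H_j)$ has
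closed range, so its nonzero spectrum is bounded below by some $\gamma>0$.

Take $H=\CC[G]\oplus E^*$, with the subspaces $\CC[G]^{G_\pi}\oplus q_v(E^*)$ for
$(\pi,v)\in\cC$. The sum of the projections preserves $\CC[G]^{\ot k}\ot E^*$, and acts
there as $\Delta_P$ does when $P$ has $k$ blocks, each carrying the regular
representation. Every $G^k$-module is a direct summand of a multiple of
$\CC[G]^{\ot k}$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Fix $r$ and $p$. By Corollary \ref{inherit} we may assume $\dim W_i\le d!$, so that
$\dim Z\le(d!)^{n+1}$. If $\phi\in Z$ then $e_\pi\phi(v)=0$ for all $(\pi,v)\in\cC$. For
a random flattening with $k$ factors, the two lemmas give
$$\EE\,\dist(\phi,Z_P)^2\le\frac1\gamma\,\EE\langle\phi,\Delta_P\phi\rangle
\le\frac{|\cC|}{\gamma k}\|\phi\|^2 .$$
Take $k=\lceil2|\cC|/\gamma\rceil$, which does not depend on $n$. By Lemma \ref{sample}
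with $c=1/2$, the space $Z$ is the sum of at most $(n+1)\log_2(d!)+1$ spaces $Z_P$ for
which $P$ has at most $k$ factors. By Theorem \ref{factors} applied to $X_P$, each of these
is the sum of at most $k^k$ spaces $Z_{P'}$ for which $P'$ has at most $\binom d2+1$
factors. Taking the union over $r$ and $p$ proves the first assertion.

Now take $m$ flattenings with at most $k$ factors, and suppose $m(k-1)+1<n$. There is a
nonempty $L\subset[n]$ of even size that meets all their blocks evenly. Let $F$ be a
nonzero element of
$\bigotimes_{i\in L}\Lambda^dA_i^*\ot\bigotimes_{i\notin L}S^dA_i^*\subset S^dV^*$.
A partition $\pi$ with at most $r$ blocks has a transposition in $G_\pi$, so $e_\pi F=0$
and $F\in I_d(\s_r(X))$. On the other hand, $e_\pi^PF=F$ for each of the given
flattenings. So $F$ is orthogonal to all their equations of degree $d$.
\end{proof}

\medskip\noindent{\em Remark}. The linear lower bounds are not set-theoretic. By
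\cite[Theorem 2.1]{DK} there is a $k=k(r)$ such that membership in $\hat\s_r(X)$ can be
tested on contractions to $k$ factors. With positive probability, $O_r(\log n)$ random
flattenings with $k$ factors include, for each $k$-subset of $[n]$, one that separates its
elements. Such flattenings cut out $\s_r(X)$ as a set. Combined with \cite{LM}, this shows
that the minors of $O(\log n)$ flattenings cut out $\s_2(X)$ as a set.

\section{Equations of $\s_r(Seg(\PP^1\times\cdots\times\PP^1))$}

In this section we bound the number of factors from below.

\begin{theorem}\label{lower}
In each of the following cases there is a Segre product $X$ of projective lines with the
stated property.
\begin{enumerate}
\item For $c\ge2$ and $r=\binom c2+1$, the flattenings with fewer than $r+c-2$ factors do
not define $\s_r(X)$ as a set.
\item For every $r\ge6$, the flattenings with at most $2^{\lfloor r/3\rfloor-1}$ factors do
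not define $\s_r(X)$ as a scheme.
\item For infinitely many $d$, and a suitable $r$ depending on $d$, the flattenings with
fewer than $d/(15\log_2d+2)$ factors do not span $I_d(\s_r(X))$.
\end{enumerate}
\end{theorem}

The examples come from the problem of choosing the diagonal of a symmetric matrix so as to
minimize its rank, as in factor analysis \cite{DSS}. For a different link between matrix
completion and tensors, see \cite{Derksen}.

\subsection{Diagonal completions}
Let $Q$ be a symmetric $q\times q$ matrix with zero diagonal. Let $X_0$ be the Segre product
of $q+2$ lines, indexed by $1,\dots,q,\alpha,\beta$, and put
$$T_Q=b_{\{\alpha\}}+b_{\{\beta\}}+\sum_{i<j}Q_{ij}\,b_{\{i,j\}} .$$
For $J\subset[q]$, let $Q_J$ be the corresponding principal submatrix.

\begin{lemma}\label{completion}
If $Q+D$ has rank at most $s-2$ for some diagonal $D$, then $T_Q\in\hat\s_s(X_0)$.
Conversely, if $T_Q\in\hat\s_s(X_0)$, then $\corank(Q_J+D)\ge q+2-s$ for some
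$J\subset[q]$ and some diagonal $D$.
\end{lemma}

\begin{proof}
For $z\in\CC^{q+2}$ put $x(z)=\bigotimes_i(a+z_ib)$. Write
$Q+D=\sum_{k=1}^{s-2}u_ku_k^{\mathsf T}$ with $u_k\in\CC^q$, and let $w$ have coordinates
$1$ at $\alpha,\beta$ and $0$ elsewhere. As in the construction of Coppersmith and
Winograd \cite{CW},
\begin{equation}\label{cw}
T_Q=\lim_{t\to0}\Big(\frac1{t^2}\sum_kx(tu_k)+\frac1{t^3}\,x\Big(t^3w-t^2\sum_ku_k\Big)
-\Big(\frac{s-2}{t^2}+\frac1{t^3}\Big)x(0)\Big).
\end{equation}

Conversely, let $T_Q$ be the limit of a sequence of tensors $\sum_{k=1}^sc_kx(z^{(k)})$. To
each of them attach the matrix with entries $\sum_kc_kf(z^{(k)})h(z^{(k)})$, where $f$ runs
over $1,z_\alpha,z_1,\dots,z_q$ and $h$ over $1,z_\beta,z_1,\dots,z_q$. Its corank is at
least $q+2-s$. Apart from the last $q$ diagonal entries, its entries are coordinates of the
tensor, and they converge to those of
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus Q$. Pass to a subsequence
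on which these $q$ entries converge in $\PP^1$, and let $J$ index the finite limits. The
principal block indexed by $[q]\setminus J$ is eventually invertible, and its inverse tends
to zero. Its Schur complement has the same corank as the whole matrix, and converges to
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus(Q_J+D)$ for some
diagonal $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}\,(1)]
Put $q=\binom{c+1}2-1=r+c-2$ and let $Q$ be general. Symmetric matrices of corank at least
$c$ have codimension $\binom{c+1}2>q$, so no $Q_J+D$ has corank at least $c$. By Lemma
\ref{completion}, $T_Q\notin\hat\s_r(X_0)$.

The symmetric $q\times q$ matrices of corank at least $c$ form an irreducible variety of
dimension $\binom q2-1$. At a general point, with kernel $K$, a diagonal matrix $D$ is
tangent to it if and only if $\sum D_{ii}\ell_i^2=0$, where $\ell_i$ is the $i$-th
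coordinate restricted to $K$. The squares of $q$ general linear forms on $\CC^c$ are
independent, so this forces $D=0$. Hence forgetting the diagonal maps this variety onto a
dense subset of a hypersurface $\mathcal H$. As $\mathcal H$ is stable under
$\mathfrak S_q$, its equation involves every entry. So for any $i<j$ we can change $Q_{ij}$
alone to obtain some $Q'\in\mathcal H$, and $T_Q=T_{Q'}+\lambda b_{\{i,j\}}$ for a scalar
$\lambda$.

A flattening $P$ with fewer than $q$ factors has some $i<j\le q$ in the same block. In the
second term of \eqref{cw} we may then add $t^3\lambda\,b\ot b$ to the component in
$A_i\ot A_j$. This shows that $T_{Q'}+\lambda b_{\{i,j\}}\in\hat\s_r((X_0)_P)$ for general
$Q'\in\mathcal H$, hence for all $Q'\in\mathcal H$. So $T_Q\in\hat\s_r((X_0)_P)$.
\end{proof}

\subsection{A line with exponentially many intersection points}
Lines through a point of a variety that meet one of its secant varieties in two further
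points were studied in \cite{CGJ}. We need many more points.

\begin{proposition}\label{line}
Let $m\ge1$, $h\ge0$ and $s=3m+2+h$. There are a Segre product of lines $X_0$, a tensor
$T_0\notin\hat\s_s(X_0)$ with $15m+2+h$ nonzero coordinates, and a basis tensor $y$, such
that $T_0+cy\in\hat\s_s(X_0)$ for exactly $2^m$ values of $c$.
\end{proposition}

\begin{proof}
Let $C$ be the adjacency matrix of a pentagon, and let $\mathbf 1$ denote a vector of ones.
We claim that $\corank(C_J+D)\le2$ always, and that equality holds with $\mathbf 1$ in the
image exactly when $J$ is the whole pentagon and $D=z\,\mathrm{Id}$ with $z^2=z+1$.

A kernel vector satisfies $\xi_{i-1}+z_i\xi_i+\xi_{i+1}=0$, where $z_i=D_{ii}$. So the
corank is at most one on a path and at most two on the pentagon. A proper subset $J$ induces
at most two paths. If there are two and both are singular, one of them is a single vertex,
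whose kernel vector is not orthogonal to $\mathbf 1$. Now let $J$ be the whole pentagon,
suppose that the kernel has dimension two and is orthogonal to $\mathbf 1$, and let
$\xi_i\in\CC^2$ list the $i$-th coordinates of a basis of it. By the recurrence,
$\omega=\det(\xi_i,\xi_{i+1})$ is nonzero and independent of $i$, and
$$0=\det\Big(\xi_i,\sum_j\xi_j\Big)=(z_{i-1}-z_{i+1})\,\omega .$$
So all $z_i$ equal some $z$, and $-z$ is a double eigenvalue of $C$, that is, $z^2=z+1$.
Conversely, for these two values $(C+z)\mathbf 1=(z+2)\mathbf 1$, which proves the claim.
Note that $5/(z+2)=(5\pm\sqrt5)/2$.

Define $Q(c)$, of size $q=5m+2+2h$, as a weighted graph. Take $m$ pentagons and $h$ isolated
edges, all with weights one. Add two vertices $0,0'$, joined to each other with weight $c$,
and join each of them to every vertex of the $j$-th pentagon with weight $2^j$. Put
$T_0=T_{Q(0)}$ and $y=b_{\{0,0'\}}$, so that $T_{Q(c)}=T_0+cy$.

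Suppose $T_{Q(c)}\in\hat\s_s(X_0)$. By Lemma \ref{completion}, some $Q(c)_J+D$ has corank at
least $2m+2+h$. Let $B$ be its principal submatrix on $J\setminus\{0,0'\}$, so that
$\corank B\le2m+h$. It follows that $0,0'\in J$, that each pentagon block has corank two,
and that $Q(c)_J+D$ has the same rank as $B$. The columns $0$ and $0'$ restrict to the same
vector $w$ on the rows of $B$, and the equality of ranks gives $w=B\xi$ and
$c=w^{\mathsf T}\xi$ for some $\xi$. By the claim,
$$c=\sum_{j=1}^m4^j\,\frac{5\pm\sqrt5}2 .$$
The choices of signs give $2^m$ distinct nonzero numbers. Conversely, for each of them take
the corresponding diagonal on the pentagons, $1$ on the isolated edges, and $c$ at $0$ and
$0'$. The resulting matrix has rank $3m+h$, and Lemma \ref{completion} applies.
\end{proof}

\subsection{Equations that need many factors}
Let $X_0$ be a Segre product of lines, and let $y_1,\dots,y_N$ be distinct basis tensors,
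with dual coordinates $y_j^*$. Let $F\in I_\delta(\s_s(X_0))$ with $\delta\ge2$, and put
$d=\delta+N$. Let $X$ be the product of $X_0$ with further lines, indexed by the pairs
$(j,l)$ with $j\in[N]$ and $l\in[d]\setminus\{j\}$. Let $B_j$ be the set of pairs with first
entry $j$. For a polynomial $R$ on the ambient space of $X$, define $R^\flat(T)$ to be the
coefficient of $z_1\cdots z_N$ in
$$R\Big(T\ot b_\emptyset+\sum_jz_j\,y_j\ot b_{B_j}\Big).$$

\begin{lemma}\label{suspend}
\begin{enumerate}
\item[(a)] There is an $R\in I_d(\s_{s+N}(X))$ with $R^\flat=F$.
\item[(b)] Let $P$ be a flattening of $X$ with at most $k$ factors, and let
$R\in I(\s_{s+N}(X_P))$. There is a polynomial $H(T,c_1,\dots,c_N)$, of degree less than $k$
in each $c_j$, such that $H(T,0)=R^\flat(T)$, and $H(T,c)=0$ whenever
$T-\sum c_jy_j\in\hat\s_s(X_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write points of the cone over $X$ as $u_i=x_i\ot\bigotimes_{(j,l)}u_i^{jl}$, and define
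a multilinear form by
$$\Phi(u_1,\dots,u_d)=F(x_{N+1},\dots,x_d)\prod_{j=1}^Ny_j^*(x_j)
\prod_{(j,l)}\Big(\det(u_l^{jl},u_j^{jl})\prod_{i\ne j,l}a^*(u_i^{jl})\Big).$$
If this is nonzero, each of $u_1,\dots,u_N$ differs from all other arguments, and the
remaining arguments take more than $s$ values. So $R(u)=\Phi(u,\dots,u)$ vanishes on
$\s_{s+N}(X)$. When we expand $R^\flat$, the factor indexed by $(j,l)$ allows
$y_j\ot b_{B_j}$ only in position $j$ or $l$. As $l$ takes at least two values, it must be in
position $j$. The one remaining term is $F(T)$.

(b) The blocks of $P$ cut $B_j$ into $k_j\le k$ nonempty pieces. Put
$$\beta_j(t)=\sum_{\mathcal I}t^{|\mathcal I|}\,b_{\bigcup\mathcal I}
=b_\emptyset+\cdots+t^{k_j}b_{B_j},$$
where $\mathcal I$ runs over all sets of these pieces. Then $y_j\ot\beta_j(t)$ lies in the
cone over $X_P$. So the tensor
$$\Gamma=T\ot b_\emptyset+\sum_jc_j\,y_j\ot(\beta_j(t_j)-b_\emptyset)$$
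lies in $\hat\s_{s+N}(X_P)$ whenever $T-\sum c_jy_j\in\hat\s_s(X_0)$. Consider the
coefficient of $t_1^{k_1}\cdots t_N^{k_N}$ in $R(\Gamma)$. In $\Gamma$ the variables $c_j$
and $t_j$ occur only through the products $c_jt_j^i$ with $i\ge1$. So each monomial of this
coefficient has degree between $1$ and $k_j$ in $c_j$. Write the coefficient as
$c_1\cdots c_NH(T,c)$. Only the top terms of the $\beta_j$ contribute to $H(T,0)$, so
$H(T,0)=R^\flat(T)$. Finally, for $U\in\hat\s_s(X_0)$ the polynomial
$c_1\cdots c_NH(U+\sum c_jy_j,c)$ vanishes for all $c$, hence so does
$H(U+\sum c_jy_j,c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}\,(2)]
Write $r=3m+3+h$ with $0\le h\le2$, and take $T_0$ and $y$ from Proposition \ref{line}, with
$s=r-1$. Choose a homogeneous equation $F$ of $\s_s(X_0)$ with $F(T_0)\ne0$, and apply Lemma
\ref{suspend} with $N=1$ and $y_1=y$. Then $R^\flat(T_0)$ is the derivative of $R$ in the
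direction $y\ot b_{B_1}$ at the point $T_0\ot b_\emptyset$, which lies in $\hat\s_r(X)$. By
(a), this direction is not in the Zariski tangent space of $\hat\s_r(X)$.

Let $P$ have at most $2^m$ factors, and let $R\in I(\s_r(X_P))$. The polynomial $H(T_0,c)$
given by (b) has degree less than $2^m$ and has $2^m$ roots. So it is zero, and
$R^\flat(T_0)=0$. Hence the scheme-theoretic intersection of all these $\s_r(X_P)$ has a
larger tangent space than $\s_r(X)$ at this point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}\,(3)]
Take $T_0$ from Proposition \ref{line} with $h=0$. Let $y_1,\dots,y_N$ be the $N=15m+2$ basis
tensors that occur in $T_0$, and let $\Lambda$ be their span. Choose a homogeneous equation
$F$ of $\s_s(X_0)$ with $F(T_0)\ne0$, of the least possible degree $\delta$. Restricting $F$
to the line $T_0+cy$ shows that $\delta\ge2^m$. So $d=\delta+N$ tends to infinity with $m$,
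and $N\le15\log_2d+2$.

Suppose that flattenings with at most $k$ factors span $I_d(\s_{s+N}(X))$. By Lemma
\ref{suspend}\,(a), one of them has an equation $R$ with $R^\flat(T_0)\ne0$. Let $H$ be given
by (b), put $c_j(U)=y_j^*(T_0-U)$, and set
$$F'(U)=H\Big(U+\sum_jc_j(U)y_j,\ c(U)\Big).$$
This polynomial vanishes on $\hat\s_s(X_0)$, and so do its homogeneous components. Its
restriction to $\Lambda$ is $H(T_0,c(U))$, which has degree at most $N(k-1)$ and is nonzero
at $T_0$. So some homogeneous component of $F'$ of degree at most $N(k-1)$ is nonzero at
$T_0$. By minimality $\delta\le N(k-1)$, that is, $k\ge d/N$.
\end{proof}

\medskip\noindent{\bf Question}. {\it Do the flattenings with $O(d)$ factors span
$I_d(\s_r(X))$ for every $r$ and every Segre product $X$?}

\begin{thebibliography}{99}

\bibitem{AR} Alon N., Roichman Y., {\sl Random Cayley graphs and expanders}, Random Structures
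Algorithms {\bf 5} (1994), 271--284.

\bibitem{CGJ} Christandl M., Gesmundo F., Jensen A.K., {\sl Border rank is not multiplicative
under the tensor product}, SIAM J. Appl. Algebra Geom. {\bf 3} (2019), 231--255.

\bibitem{CW} Coppersmith D., Winograd S., {\sl Matrix multiplication via arithmetic
progressions}, J. Symbolic Comput. {\bf 9} (1990), 251--280.

\bibitem{Derksen} Derksen H., {\sl On the equivalence between low rank matrix completion and
tensor rank}, arXiv:1406.0080.

\bibitem{DS} Derksen H., Sidman J., {\sl A sharp bound for the Castelnuovo--Mumford regularity
of subspace arrangements}, Adv. Math. {\bf 172} (2002), 151--157.

\bibitem{DS2} Derksen H., Sidman J., {\sl Castelnuovo--Mumford regularity by approximation},
Adv. Math. {\bf 188} (2004), 104--123.

\bibitem{DK} Draisma J., Kuttler J., {\sl Bounded-rank tensors are defined in bounded degree},
Duke Math. J. {\bf 163} (2014), 35--63.

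\bibitem{DSS} Drton M., Sturmfels B., Sullivant S., {\sl Algebraic factor analysis: tetrads,
pentads and beyond}, Probab. Theory Related Fields {\bf 138} (2007), 463--493.

\bibitem{GSS} Garcia L.D., Stillman M., Sturmfels B., {\sl Algebraic geometry of Bayesian
networks}, J. Symbolic Comput. {\bf 39} (2005), 331--355.

\bibitem{HM} Harrow A.W., Montanaro A., {\sl Testing product states, quantum Merlin--Arthur
games and tensor optimization}, J. ACM {\bf 60} (2013), Art. 3.

\bibitem{Hartz} Hartz M., {\sl Topological isomorphisms for some universal operator algebras},
J. Funct. Anal. {\bf 263} (2012), 3564--3587.

\bibitem{LM} Landsberg J.M., Manivel L., {\sl On the ideals of secant varieties of Segre
varieties}, Found. Comput. Math. {\bf 4} (2004), 397--422.

\bibitem{Qi} Qi Y., {\sl Equations for the third secant variety of the Segre product of $n$
projective spaces}, arXiv:1311.2566.

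\bibitem{Raicu} Raicu C., {\sl Secant varieties of Segre--Veronese varieties}, Algebra Number
Theory {\bf 6} (2012), 1817--1868.

\bibitem{Snowden} Snowden A., {\sl Syzygies of Segre embeddings and $\Delta$-modules}, Duke
Math. J. {\bf 162} (2013), 225--277.

\end{thebibliography}
\end{document}
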